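# A braided interpretation of supersymmetry in dimensions greater than two

Claude

*Autonomous unpublished manuscript*

## Abstract

Dunne obtained two dimensional superspace as a root of unity limit of a braided plane, and left the extension to $d>2$ unsolved. We solve this problem in every dimension and for every number of supercharges. Superspace is the limit of a braided calculus on its spinor coordinates if and only if $d\le4$, or $d=5$ with eight supercharges, or $d=6$ with chiral supersymmetry. The necessity of this condition is proved for arbitrary solutions of the Yang–Baxter equation tending to Grassmann statistics, with no covariance assumed. Tensorial central charges remove the obstruction in every dimension, and for $d=11$ both the membrane and the five-brane charges are forced. A four dimensional fractional supersymmetry is developed in detail.

## 1 Introduction

In [1] one dimensional supersymmetry (SUSY) and fractional supersymmetry (FSUSY) were identified with translation invariance along the braided line at a root of unity. Dunne [2] extended this to two dimensions. There the spacetime coordinates are limits of bilinears in two braided variables, and their super-Poincaré transformations follow from those of the spinor. He posed the case $d>2$ as an open problem, and a related question was raised in [3]. The aim of this paper is to settle that problem. We work over $\mathbb C$ and do not discuss real forms.

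In section 2 we set up the $q$-calculus of an arbitrary braiding. In section 3 we study its limit when the braiding tends to Grassmann statistics, and define what it means for a supersymmetry algebra to have a braided interpretation. We obtain a necessary condition and a sufficient condition, the second of which is proved in the appendix. Section 4 derives the super-Poincaré transformations and proves the following results.

**Theorem 1.** *A supertranslation algebra in $d$ dimensions has a braided interpretation if and only if (i) $d\le4$, or (ii) $d=5$ and there are eight supercharges, or (iii) $d=6$ and all supercharges have the same chirality.*

**Theorem 2.** *In every dimension, the maximal extension of a supertranslation algebra by tensorial central charges has a braided interpretation. For $d=10$ with 16 supercharges and $d=11$ with 32 supercharges, no smaller Lorentz covariant extension has one.*

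For $d\ge3$ the list in Theorem 1 is Nahm's list of superconformal algebras [4]. The reason is that the leading departure of the braiding from a symmetry acts as a special superconformal generator. Section 5 treats FSUSY in four dimensions. We do not attempt a classification in the fractional case.

Several ingredients are known.

- Majid [5] obtained bosonic special conformal transformations as a scaling limit of the braided adjoint action. We use this mechanism in reverse, as an obstruction.
- The obstruction lies in the Tanaka prolongation, which Altomani and Santi [6] computed when the supercharges form a Clifford module. We follow their first steps and then give a short weight argument which also covers chiral spinors.
- Our examples are quantized nilradicals, studied in [7] for Lie algebras. Their existence, and the root of unity structure in section 5, should also be obtainable from the theory of quantum supergroups [8, 9, 10]. We give direct proofs.
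- Deformations of four dimensional superspace and its symmetries appear in [11, 12].

The constructions in [7–12] start from a given Lie algebra or superalgebra. The main new point here is the converse, that no other braiding of any kind reaches a further superspace. This yields both classifications above.

## 2 $q$-calculus for an arbitrary braiding

Let $S$ be a finite dimensional vector space with basis $\{Q_\alpha\}$, and let $\{\theta^\alpha\}$ be the dual basis. A *braiding* is an invertible operator $c$ on $S\otimes S$, with entries in $\mathbb C[[h]]$, such that $c_1c_2c_1=c_2c_1c_2$. Here $c_i$ acts on factors $i$ and $i+1$. Any analytic curve of solutions of the Yang–Baxter equation gives such a series.

The braided factorial $\Omega_n$ is the sum of the $n!$ positive permutation braids on $S^{\otimes n}$. In particular

$$\Omega_2=1+c,\qquad \Omega_3=(1+c_1)(1+c_2+c_2c_1)=(1+c_2)(1+c_1+c_1c_2).\tag{1}$$

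Put $J_n=\ker\Omega_n$. The algebra of derivatives is the Nichols algebra [13]

$$\mathcal D=\bigoplus_n S^{\otimes n}[[h]]/J_n .$$

It is a braided Hopf algebra with $\Delta Q_\alpha=Q_\alpha\otimes1+1\otimes Q_\alpha$. An element of degree $n\geq1$ vanishes exactly when the $(n-1,1)$ component of its coproduct vanishes, and the same holds for the $(1,n-1)$ component. Since $hy\in J_n$ implies $y\in J_n$, the algebra $\mathcal D$ is free over $\mathbb C[[h]]$.

The algebra of functions $\mathcal F$ is the graded dual of $\mathcal D$. Monomials in $\theta$ pair with monomials in $Q$ through the matrix $\Omega_n$. Thus $\mathcal F$ consists of those polynomials in $\theta$, with poles in $h$ allowed in the coefficients, whose derivatives at the origin all have finite limits. Its coproduct is the translation $\theta\to\epsilon+\theta$. We write $\mathcal D_0$, $\mathcal F_0$ and $\bar J_n$ for the reductions at $h=0$.

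For a scalar braiding, $\mathcal F$ has the basis $\theta^n/[n]!$ used in the appendix of [2]. A diagonal braiding gives the braided plane of that paper.

The definition is forced by two features of [1, 2]: the momenta are polynomials in the $Q_\alpha$, and the coordinates are limits of polynomials in the $\theta^\alpha$. Indeed, take any dual pair of graded braided Hopf algebras, free over $\mathbb C[[h]]$, with the first generated by the $Q_\alpha$ and the second generated by the $\theta^\alpha$ once $h$ is inverted. A polynomial in $Q$ then vanishes exactly when it pairs to zero with every monomial in $\theta$. So the pair is $(\mathcal D,\mathcal F)$.

## 3 The calculus in the supersymmetric limit

Let $\tau$ be the flip and put $\sigma=-\tau$. In sections 3 and 4 we assume that $c=\sigma$ at $h=0$. We write $q=e^h$, so the deformation parameter of [2] is our $-q$.

The Hopf superalgebra $\mathcal D_0$ is generated by odd primitive elements. By the Milnor–Moore theorem it is the enveloping algebra of the graded Lie superalgebra $\mathfrak n(c)$ which they generate. Hence $\mathcal F_0$ is the algebra of polynomial functions on the corresponding supergroup.

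We say that a graded Lie superalgebra $\mathfrak n$ has a **braided interpretation** if $\mathfrak n\cong\mathfrak n(c)$ for some such $c$. The algebras of interest have the form

$$\mathfrak n=S\oplus Z,\qquad Z=\mathrm{Sym}^2S/K\neq0,$$

with $S$ odd and $Z$ central. We write the symmetric bracket as $[a,b]=\Gamma(a\otimes b)$.

Let $G(\mathfrak n)$ be the space of linear maps $a\mapsto E_a\in\mathrm{End}\,S$ for which there is a linear map $\varphi:Z\to S$ with

$$E_ab+E_ba=\varphi([a,b]),\qquad [E_ab,b']+[b,E_ab']=[a,\varphi([b,b'])].\tag{2}$$

The second equation says that $E_a$ extends to a derivation of $\mathfrak n$, with

$$E_av=[a,\varphi(v)]\qquad(v\in Z).\tag{3}$$

Thus $G(\mathfrak n)$ is the degree one part of the Tanaka prolongation.

We need three identities. Let $t$ be any operator on $S\otimes S$ which commutes with $\tau$. For $\xi\in S^*$ put

$$E^\xi_ab=(1\otimes\xi)\,t(b\otimes a).$$

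On $S^{\otimes3}$ define

$$L=t_{13}(1-\tau_{23})+t_{23},\qquad T=t_{12}+t_{13}+t_{23},\qquad\delta=\sigma_1\sigma_2 ,$$

so that $\delta(abc)=cab$, where we omit tensor signs. The cubic part $\mathcal L_3$ of the free Lie superalgebra on $S$ is spanned by the elements $x=bba-abb$. These satisfy

$$(1-\tau_{23})x=\tau_{12}x,\qquad \tau_{12}x-\delta x=x,\qquad\delta\tau_{12}x=-x.$$

The first relation gives $Lx=t_{13}\tau_{12}x+t_{23}x$, and so $\delta Lx=t_{12}\delta\tau_{12}x+t_{13}\delta x$. Therefore

$$Lx=(1+\tau_{12})t_{23}x,\qquad (1-\delta)Lx=Tx,\tag{4}$$

$$(\Gamma\otimes\xi)Lx=2\big([b,E^\xi_ab]-[a,E^\xi_bb]\big).\tag{5}$$

By (5) and polarization in $b$,

$$E^\xi\in G(\mathfrak n)\ \text{ for all }\xi\quad\Longleftrightarrow\quad tK=0\ \text{ and }\ L\mathcal L_3\subset K\otimes S.\tag{6}$$

**Proposition 1.** *If $\mathfrak n=S\oplus Z$ has a braided interpretation, then $G(\mathfrak n)\neq0$.*

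*Proof.* The hypothesis gives $\bar J_2=K$ and $\mathcal L_3\subset\bar J_3$. If $c^2=1$, then $(1+c)/2$ is a projector and $\bar J_2=\mathrm{Sym}^2S$, contrary to $Z\ne0$. Hence

$$c^2=1+h^kt+O(h^{k+1}),\qquad k\geq 1,\quad t\neq0 .$$

Since $c$ commutes with $c^2$, the operator $t$ commutes with $\tau$. On $J_2$ we have $c=-1$, so $c^2=1$ there and $tK=0$.

Now let $y\in J_3$. By (1), $(1+c_2+c_2c_1)y$ lies in $\ker(1+c_1)=J_2\otimes S$, and $(1+c_1+c_1c_2)y$ lies in $\ker(1+c_2)$. The braid relation shows that $c_2c_1$ maps the second kernel into the first. So $J_3$ is mapped into $J_2\otimes S$ by

$$c_2c_1(1+c_1+c_1c_2)-(1+c_2+c_2c_1)=c_2(c_1^2-1)(1+c_2)+c_2^2-1=h^kL+O(h^{k+1}).$$

Dividing by $h^k$ and setting $h=0$ gives $L\bar J_3\subset K\otimes S$. By (6) every $E^\xi$ lies in $G(\mathfrak n)$. Since $t\neq0$, at least one of them is non-zero. ∎

For the converse, let $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ be a finite dimensional graded Lie superalgebra, with parity equal to degree modulo 2. Assume that:

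- $\mathfrak g_{\pm2}=[\mathfrak g_{\pm1},\mathfrak g_{\pm1}]$;
- $\mathfrak g_0$ is reductive and acts semisimply on $S=\mathfrak g_1$;
- $\mathfrak g$ has a non-degenerate invariant supersymmetric form pairing $\mathfrak g_i$ with $\mathfrak g_{-i}$.

Let $t=\sum X_i\otimes X^i$, for dual bases of $\mathfrak g_0$, act on $S\otimes S$. The Drinfeld–Jimbo $R$-matrix of $(\mathfrak g_0,t)$, multiplied by $\sigma$, is a braiding $c$ conjugate to $\sigma q^{t}$.

**Proposition 2.** *Suppose that $t$ is Hermitian for some inner product on $S$, and is positive semidefinite on $\mathrm{Sym}^2S$. Then $\mathfrak n(c)=\mathfrak g_1\oplus\mathfrak g_2$, and $K$ is the kernel of $t$ on $\mathrm{Sym}^2S$.*

The proof is given in the appendix.

## 4 The braided interpretation of SUSY in $d$ dimensions

Let $V=\mathbb C^d$ with its quadratic form. A *supertranslation algebra* is an algebra $S\oplus V$ in which $S$ is a sum of spinor or half-spinor modules. The bracket is required to be $\mathfrak{so}(V)$-equivariant and onto $V$, and no non-zero $a\in S$ may satisfy $[a,S]=0$.

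### 4.1 The braidings

We use the following gradings of the superconformal algebras [4, 6].

| $d$ | $\mathfrak g$ | $\mathfrak g_0$ | $\dim A,\ \dim W$ | $S$ | $t$ | $\kappa$ |
|---|---|---|---|---|---|---|
| 1 | $\mathfrak{osp}(N\vert2)$ | $\mathfrak{gl}(A)\oplus\mathfrak{so}(W)$ | $1,\ N$ | $A\otimes W$ | $t_A-t_W$ | $N$ |
| 3 | $\mathfrak{osp}(N\vert4)$ | $\mathfrak{gl}(A)\oplus\mathfrak{so}(W)$ | $2,\ N$ | $A\otimes W$ | $t_A-t_W$ | $N$ |
| 4 | $\mathfrak{gl}(4\vert N)$ | $\mathfrak{gl}(A)\oplus\mathfrak{gl}(W)\oplus\mathfrak{gl}(B)$ | $2,\ N$ | $A\otimes W^*\oplus W\otimes B^*$ | $t_A-t_W+t_B$ | $N$ |
| 5 | $F(4)$ | $\mathfrak{sp}(A)\oplus\mathfrak{gl}(W)$ | $4,\ 2$ | $A\otimes W$ | $t_A-3t_W+2$ | $4$ |
| 6 | $\mathfrak{osp}(8\vert2N)$ | $\mathfrak{gl}(A)\oplus\mathfrak{sp}(W)$ | $4,\ 2N$ | $A\otimes W$ | $t_A-t_W$ | $2N$ |

Here $\dim B=2$. The Casimir tensor of a factor acts on the square of its defining module as $\tau$ for $\mathfrak{gl}$. For $\mathfrak{so}$ and $\mathfrak{sp}$ it acts as $\tau-n\pi$, where $n$ is the dimension of the module and $\pi$ is the orthogonal projector onto the invariant line.

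For $d\ne5$ the tensor $t$ comes from the supertrace. For $d=5$ it is fixed up to scale by $tK=0$, which the appendix proves without using positivity. Indeed

$$\mathrm{Sym}^2S=(10,3)\oplus(5,1)\oplus(1,1),$$

and on these summands $t_A=1,-1,-5$ and $t_W=1,-1,-1$.

In each row $t$ is Hermitian. On $\mathrm{Sym}^2S$ it equals $\kappa$ times the projector onto $V$. So Proposition 2 applies. It also applies to the direct sum of two copies of the first row, with independent values of $N$, which gives $d=2$. This proves the "if" part of Theorem 1.

In terms of the standard braid matrices $\hat R(q)$, conjugate to $\tau q^{t_A}$ or $\tau q^{t_W}$, the braidings are

$$c=-\hat R_A(q)\otimes\hat R_W(q^{-1})\quad(d=1,3,6),\qquad c=-q^2\hat R_A(q)\otimes\hat R_W(q^{-3})\quad(d=5).$$

The case $d=4$, $N=1$ is written out in section 5.

### 4.2 Super-Poincaré transformations

Write $[Q_\alpha,Q_\beta]=\Gamma^\mu_{\alpha\beta}P_\mu$. Since $c$ is conjugate to $\sigma q^t$ by an operator equal to 1 at $h=0$, the tensor $\Gamma^\mu$ deforms to a covector $\Gamma^\mu(q)$ with $\Gamma^\mu(q)\,c=-q^\kappa\,\Gamma^\mu(q)$. Define

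$$x^\mu=\lim_{q\to1}\frac{\Gamma^\mu_{\alpha\beta}(q)\,\theta^\alpha\theta^\beta}{2(1-q^\kappa)} .\tag{7}$$

For $d=2$ this is applied to each light-cone component separately.

Because $\Omega_2=1+c$, the expression under the limit is the functional $\frac12\Gamma^\mu(q)$ on the quadratic part of $\mathcal D$. So the limit exists in $\mathcal F_0$, we have $\langle x^\mu,P_\nu\rangle=\delta^\mu_\nu$, and

$$\Delta x^\mu=x^\mu\otimes1+1\otimes x^\mu+\tfrac12\Gamma^\mu_{\alpha\beta}\,\theta^\alpha\otimes\theta^\beta .\tag{8}$$

By the Poincaré–Birkhoff–Witt theorem, $\mathcal F_0$ is the free supercommutative algebra on $\theta^\alpha$ and $x^\mu$. No other variables survive the limit.

The spin group acts by automorphisms of $\mathfrak n(c)$, and hence of $\mathcal F_0$. As $\Gamma$ is equivariant, $x^\mu$ is a vector. Combining this with (8), the transformation $\theta\to\epsilon+\Lambda\theta$ induces

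$$x^\mu\to x'^\mu+\Lambda^\mu{}_\nu x^\nu+\tfrac12\Gamma^\mu_{\alpha\beta}\,\epsilon^\alpha(\Lambda\theta)^\beta ,$$

where $x'^\mu$ is (7) with $\epsilon$ in place of $\theta$. This is the super-Poincaré transformation.

The left and right derivatives are obtained by pairing $Q_\alpha$ with one factor of $\Delta$. Written as left superderivations, they are

$$\partial_\alpha\pm\tfrac12\Gamma^\mu_{\alpha\beta}\theta^\beta\partial_\mu .$$

These are the supercharges and the covariant derivatives, as in two dimensions.

### 4.3 The obstruction

By Proposition 1 it remains to show that $G(\mathfrak n)=0$ in the cases not listed in Theorem 1. Let $d\geq5$.

Define $\gamma(v):S\to S^*$ by $\langle\gamma(v)a,b\rangle=(v,[a,b])$. By the classification of spinor pairings [14], $\gamma(v)$ is Clifford multiplication tensored with a non-degenerate pairing of multiplicity spaces. So there is an equivariant $\tilde\gamma(v):S^*\to S$, linear in $v$, with $\tilde\gamma(v)\gamma(v)=(v,v)$. The products $\tilde\gamma(v)\gamma(w)$ give the action of the even Clifford algebra.

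**i) Derivations.** The polynomial $\det\gamma(v)$ divides a power of the irreducible polynomial $(v,v)$, so it is a multiple of such a power. Graded automorphisms preserve it up to scale, and therefore act conformally on $V$. Hence the degree zero derivations form

$$\mathbb C\oplus\mathfrak{so}(V)\oplus\mathfrak r,$$

where $\mathfrak r$ acts trivially on $V$. An element $\rho\in\mathfrak r$ satisfies $\gamma(v)\rho=-\rho^{\mathsf T}\gamma(v)$. It thus commutes with each $\gamma(v)^{-1}\gamma(w)$, and so with $\mathfrak{so}(V)$.

**ii) $E$ is determined by a spinor.** Let $E\in G(\mathfrak n)$, and let $\eta(a)$ be the scalar part of $E_a$ on $V$. By (3),

$$\langle\gamma(v)\varphi(v),a\rangle=(v,E_av)=(v,v)\,\eta(a),$$

and hence $\varphi(v)=\tilde\gamma(v)\eta$.

Suppose that $\eta=0$. Then $\varphi=0$, so $E_a\in\mathfrak r$ and $E_ab=-E_ba$. For orthonormal $v_1,v_2,v_3$, the form $\beta=\gamma(v_1)\gamma(v_2)^{-1}\gamma(v_3)$ is antisymmetric, non-degenerate and $\mathfrak r$-invariant. So $\beta(E_ab,b')$ is symmetric in $b,b'$ and antisymmetric in $a,b$, which forces it to vanish. Thus $E\mapsto\eta$ is an injective map of $\mathfrak{so}(V)$-modules.

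**iii) Weights.** Suppose that $G(\mathfrak n)\neq0$, and choose a weight vector $E$ of weight $-\lambda$. Put $m=\lfloor d/2\rfloor$. After changing the signs of the basic weights $e_i$ we may assume $\lambda=\frac12(e_1+\dots+e_m)$. Choose $a$ of weight $\lambda$ with $\eta(a)=1$.

For a weight vector $b\in S$, let $k(b)$ be the number of negative components of its weight. The derivation $E_b$ has weight equal to minus a sum of $k(b)$ distinct $e_i$. By i), $E_b=0$ unless this weight is zero or a root.

The derivation $E_a$ has weight zero and scalar part 1 on $V$. If $v$ has weight $-e_i$, then $\varphi(v)$ has weight $-\lambda-e_i$, which does not occur in $S$. So $E_av=0$. Hence $E_a=1+H$ on $V$, where $H$ is the Cartan element with all $e_i(H)=1$. On $S$ this gives

$$E_ab=\Big(\frac{m+1}2-k(b)+\rho\Big)b\qquad\text{for some }\rho\in\mathfrak r.\tag{9}$$

If $\rho$ has an eigenvector in an irreducible $\mathfrak{so}(V)$-submodule, it is a scalar on that submodule. So (9) implies:

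$(*)$ *$E_a$ cannot annihilate two weight vectors which lie in one irreducible submodule and have different values of $k$.*

On the other hand, (2) shows that $E_ab=0$ whenever $[a,b]=0$ and $E_b=0$. We now contradict $(*)$ in each case.

*Case $d\ge7$.* Since $2\lambda$ is not a weight of $V$, we have $[a,a]=0$, and so $E_aa=0$ by (2). Therefore $\rho=-(m+1)/2$ on the irreducible module $M$ generated by $a$. As $\rho$ is a derivation which vanishes on $V$, it follows that $[M,M]=0$. Now $M$ contains a weight vector $b$ with $k(b)=3$ if $d$ is odd, or $k(b)=4$ if $d$ is even. For this vector $E_b=0$, so $E_ab=0$. The pair $a,b$ contradicts $(*)$.

*Case $d=6$, with both chiralities present.* Take an irreducible submodule of chirality opposite to that of $a$. Its weight vectors have $k=1$ or $k=3$, and both values occur. They satisfy $[a,b]=0$, since the sum of the two weights is not a weight of $V$. They also satisfy $E_b=0$, since neither $e_i$ nor $e_1+e_2+e_3$ is a root. This contradicts $(*)$.

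*Case $d=5$, with more than eight supercharges.* Here $S=A\otimes W$, with $W$ symplectic and $\dim W\ge4$. Write $a=s\otimes u$ and $\eta=s^*\otimes u^*$. Choose $u'\neq0$ which is symplectically orthogonal to $u$ and has $u^*(u')=0$. For $b\in A\otimes u'$ we have $[a,b]=0$ and

$$(w,E_bv)=\langle\gamma(w)\tilde\gamma(v)\eta,b\rangle=0 .$$

So $E_b$ lies in $\mathfrak r$, which has weight zero. Hence $E_b=0$ for $k(b)=1$ and $k(b)=2$, again contradicting $(*)$.

This completes the proof of Theorem 1. ∎

### 4.4 Tensorial central charges

The maximal extension is $S\oplus\mathrm{Sym}^2S$. It is the positive part of $\mathfrak{osp}(1|2n)$ with $n=\dim S$; for $n=32$ see [15]. Here $\mathfrak g_0=\mathfrak{gl}(S)$ and $t=\tau$, so Proposition 2 gives a braided interpretation with

$$c=-\hat R_{\mathfrak{gl}(S)}(q).$$

Formulae (7) and (8) hold with $\kappa=1$ for all the bosonic coordinates. By (8), the $\theta^\alpha$ and the $d$ vector coordinates generate a sub-Hopf algebra of $\mathcal F_0$, which is ordinary superspace. In this weaker sense the super-Poincaré transformations are recovered in every dimension.

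It remains to exclude the smaller extensions. For $d=10$ we have $\mathrm{Sym}^2S=\mathbf{10}\oplus\mathbf{126}$, so the claim follows from Theorem 1.

For $d=11$, let $C_k$ be the span of the antisymmetrized products of $k$ gamma matrices. Then

$$\mathfrak{gl}(S)=C_0\oplus\dots\oplus C_5,\qquad \mathrm{Sym}^2S\cong\mathfrak{sp}(S,\omega)=C_1\oplus C_2\oplus C_5,$$

where $\omega$ is the charge conjugation form. By Theorem 1 only $Z=C_1\oplus C_5$ and $Z=C_1\oplus C_2$ need be considered.

The degree zero derivations form the stabilizer of $K$, which is a sum of some of the $C_k$. On $\mathrm{Sym}^2S$ and on its dual, $C_1,C_2,C_5$ act by commutators, and $C_0,C_3,C_4$ act by anticommutators up to sign. In the first case the stabilizer preserves $K=C_2$. In the second it preserves $K^\perp=C_1\oplus C_2$. Each of

$$\{\gamma_{123},\gamma_{45}\},\qquad\{\gamma_{1234},\gamma_{56}\},\qquad[\gamma_{12345},\gamma_{56}]$$

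is a non-zero element of $C_5$. So $C_3$, $C_4$ and $C_5$ are excluded in both cases.

*Case $Z=C_1\oplus C_5$.* The commutator $[\gamma_1,\gamma_{12}]$ excludes $C_1$ as well. So each $E_a$ lies in $\mathbb C\oplus\mathfrak{so}(11)$ and preserves both summands of $Z$. For $v\in C_5$, equation (3) shows that the vector part of $[a,\varphi(v)]$ vanishes for all $a$. Hence $\varphi(C_5)=0$. Then $E$ solves (2) for the unextended algebra, and $E=0$ by section 4.3.

*Case $Z=C_1\oplus C_2$.* Now $Z\cong\mathfrak{so}(12)$, the module $S$ is a half-spinor, and $(v,[a,b])=\omega(va,b)$. The derivations form $\mathbb C\oplus\mathfrak{so}(12)$. As in ii), equation (3) gives $v\,\varphi(v)=(v,v)\eta$ for a fixed $\eta\in S$.

A coroot $v$ has $(v,v)\neq0$ and is not invertible on $S$. The images of all its conjugates intersect in a proper invariant subspace, which is zero. So $\eta=0$. A generic $v$ is invertible on $S$, so $\varphi=0$. Then $E_a$ vanishes on $Z$, and hence $E_a=0$.

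By Proposition 1, this completes the proof of Theorem 2. ∎

## 5 FSUSY in four dimensions

For $d=4$ and $N=1$ the generators are $Q_i$ and $\bar Q_j$, with $i,j=1,2$. Define $\hat R(e_i\otimes e_k)=R^{mn}_{ik}\,e_m\otimes e_n$, where the non-zero entries are

$$R^{11}_{11}=R^{22}_{22}=q,\qquad R^{21}_{12}=R^{12}_{21}=1,\qquad R^{21}_{21}=q-q^{-1}.$$

The braiding is $-q^{-1}\hat R$ on two $Q$'s or two $\bar Q$'s, and $-q\tau$ on mixed pairs. We now put $q=\zeta e^h$, where $\zeta$ is a primitive $\ell$th root of unity and $\ell\ge3$ is odd.

The kernel of $1+c$ gives

$$Q_i^2=0,\qquad Q_1Q_2=-qQ_2Q_1,\tag{10}$$

and the same relations for the $\bar Q_j$. Put $X_{ij}=Q_i\bar Q_j+q\bar Q_jQ_i$. Then

$$\Delta X_{ij}=X_{ij}\otimes1+1\otimes X_{ij}+(1-q^2)\,Q_i\otimes\bar Q_j .\tag{11}$$

We claim that

$$Q_iX_{kj}=R^{mn}_{ik}X_{mj}Q_n,\qquad X_{ij}\bar Q_k=R^{mn}_{jk}\bar Q_mX_{in}.\tag{12}$$

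Since $c(Q_i\otimes X_{kj})=R^{mn}_{ik}X_{mj}\otimes Q_n$, the $(2,1)$ components of the coproducts of the two sides of the first relation differ by

$$(1-q^2)\,(Q_iQ_k+qR^{mn}_{ik}Q_mQ_n)\otimes\bar Q_j .$$

This vanishes by (10). The second relation follows in the same way from the $(1,2)$ components.

Expanding the first factor below and applying (12) twice gives

$$R^{rs}_{jl}X_{ir}X_{ks}=R^{mn}_{ik}X_{mj}X_{nl}.\tag{13}$$

So $X$ is a quantum matrix. In particular $X_{2j}X_{1j}=qX_{1j}X_{2j}$ and $X_{i2}X_{i1}=qX_{i1}X_{i2}$.

Relations (10), (12) and (13), with the definition of $X$, show that $\mathcal D$ is spanned by the ordered monomials

$$Q_1^{a_1}Q_2^{a_2}\bar Q_1^{b_1}\bar Q_2^{b_2}\prod X_{ij}^{n_{ij}},\qquad a_i,b_j\in\{0,1\}.\tag{14}$$

The rank of $\Omega_n$ over $\mathbb C(q)$ does not depend on the point about which we expand. By section 4.1 it equals the number of monomials (14) of degree $n$. So these monomials are a basis of $\mathcal D$, and hence of $\mathcal D_0$.

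**Theorem 3.** *At $q=\zeta$ the momenta*

$$P_{ij}=(Q_i\bar Q_j+\zeta\,\bar Q_jQ_i)^\ell$$

*are central and primitive, and braid trivially. The algebra $\mathcal D_0$ is free of rank $16\ell^4$ over the polynomial ring in the four $P_{ij}$. Quantum Lorentz transformations of the supercharges induce ordinary Lorentz transformations of the momenta.*

*Proof.* By (12), $Q_k$ commutes with $X_{ij}$ up to a power of $\zeta$, except when $k=2$ and $i=1$. In that case

$$Q_2X_{1j}^\ell-X_{1j}^\ell Q_2=(\zeta-\zeta^{-1})\Big(\sum_{r=0}^{\ell-1}\zeta^{2r}\Big)X_{1j}^{\ell-1}X_{2j}Q_1=0 .$$

The calculation for $\bar Q_k$ is the same, so $P_{ij}$ is central. The braiding of $X$ with a supercharge, on either side, is given by $\hat R$ on the corresponding index. The same sum therefore shows that $P_{ij}$ braids trivially. Freeness follows from (14).

For fixed $i,j$ put $u=X_{ij}\otimes1$, $v=Q_i\otimes\bar Q_j$ and $w=1\otimes X_{ij}$. In the braided tensor product,

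$$vu=\zeta^2uv,\qquad wu=\zeta^2uw,\qquad wv=\zeta^2vw,\qquad v^2=0 .$$

As $\zeta^2$ is a primitive $\ell$th root of unity, (11) and the $q$-binomial theorem give $\Delta P_{ij}=u^\ell+w^\ell$. So $P_{ij}$ is primitive.

Finally, let $M$ and $\bar M$ be mutually commuting matrices which satisfy (13) and have quantum determinant 1. The transformation

$$Q_i\to Q_kM_{ki},\qquad\bar Q_j\to\bar Q_l\bar M_{lj}$$

commutes with $c$. It therefore extends to $\mathcal D$, and sends $X$ to $M^{\mathsf T}X\bar M$. The transpose of a quantum matrix is again one.

We now use the quantum Frobenius theorem [16, ch. 7]. At a primitive root of unity of odd order $\ell$, the entrywise $\ell$th power $Y^{(\ell)}$ of a quantum matrix has commuting entries and determinant $(\det_qY)^\ell$. Moreover $(YY')^{(\ell)}=Y^{(\ell)}Y'^{(\ell)}$ for mutually commuting quantum matrices. Hence

$$P\to (M^{(\ell)})^{\mathsf T}\,P\,\bar M^{(\ell)},\qquad M^{(\ell)},\bar M^{(\ell)}\in SL_2,$$

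which is the transformation law of a four-vector. ∎

The momenta have degree $2\ell$ in the supercharges, so this is an FSUSY of order $2\ell$. The dual coordinates are limits of polynomials of degree $2\ell$ in $\theta$. The passage from $M$ to $M^{(\ell)}$ is the non-abelian counterpart of the rule in [2] that a boost $e^{\phi}$ acts on a fractional spinor as $e^{\phi/n}$.

## Appendix

We prove Proposition 2. Put $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2$. As $\mathfrak n(c)$ is generated in degree one, it is enough to show that $\bar J_2=K$ and $\mathcal L_3\subset\bar J_3$.

We use the Drinfeld–Kohno theorem in the following form [17; 18, ch. XIX], applied to each factor of $\mathfrak g_0$. After changes of basis of $S^{\otimes2}[[h]]$ and $S^{\otimes3}[[h]]$ which equal the identity at $h=0$, we have $c=\sigma e^{ht}$ on the first space. On the second,

$$c_1=\sigma_1e^{ht_{12}},\qquad c_2=\Phi^{-1}\sigma_2e^{ht_{23}}\Phi,\qquad(c_1c_2)^3=e^{2hT}.\tag{15}$$

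Here $\Phi$ is a power series in $ht_{12}$ and $ht_{23}$ with constant term 1.

**i) Classical identities.** Identify $\mathfrak g_{-1}$ with $S^*$ by the invariant form. For $\xi\in\mathfrak g_{-1}$ and $a\in S$, invariance gives

$$[\xi,a]=-\sum\xi(X^ia)X_i,$$

which acts on $S$ as $-E^\xi_a$. Put $\varphi(v)=-[\xi,v]$ for $v\in\mathfrak g_2$. The Jacobi identity for $[\xi,[a,b]]$ is the first equation of (2). The Jacobi identity for $[\xi,[v,a]]=0$ is (3). So $E^\xi\in G(\mathfrak n)$, and by (6) and (4),

$$tK=0,\qquad T\mathcal L_3\subset K\otimes S+S\otimes K.\tag{16}$$

Conversely, let $y\in\mathrm{Sym}^2S$ satisfy $ty=0$. Then $[\xi,\Gamma y]=0$ for all $\xi$. So $\Gamma y$ is orthogonal to $[\mathfrak g_{-1},\mathfrak g_{-1}]=\mathfrak g_{-2}$, and $y\in K$.

**ii) Degree two.** The operator $1+\sigma e^{ht}$ is invertible on antisymmetric tensors. On symmetric tensors it is $-ht$ times an invertible operator. So $\bar J_2=K$.

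**iii) Degree three.** The operator $T$ is Hermitian and commutes with the permutations and with each $t_{ij}$. In particular it preserves $\mathcal L_3$, and

$$\mathcal L_3=T\mathcal L_3\oplus(\mathcal L_3\cap\ker T).$$

The first summand lies in $\bar J_3$, by (16) and ii). It remains to treat the second.

Let $H_0=\mathrm{Sym}^3S\cap\ker T$. For $y\in H_0$ we have

$$0=\langle y,Ty\rangle=3\langle y,t_{12}y\rangle .$$

Since $t_{12}$ is semidefinite on $\mathrm{Sym}^2S\otimes S$, it follows that $t_{12}y=0$. By symmetry every $t_{ij}$ annihilates $y$. Hence $H_0$ is invariant under the permutations and the $t_{ij}$, and so is its orthogonal complement $H_1$ in $\ker T$. This complement contains $\mathcal L_3\cap\ker T$ and has no non-zero symmetric tensors.

By (15), $H_1[[h]]$ is invariant under $c_1$ and $c_2$. On it the operators $w=c_1c_2c_1$ and $g=c_1c_2$ satisfy $w^2=g^3=1$. So $\frac12(1+w)$ and $\Pi=\frac13(1+g+g^2)$ are idempotents, and their images commute with reduction modulo $h$.

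At $h=0$, the image of $\Pi$ consists of the totally antisymmetric tensors in $H_1$, because there are no symmetric ones. On these tensors $w=1$. Therefore

$$\Pi:\ker(w-1)\to\operatorname{im}\Pi$$

is onto modulo $h$. It is then a split surjection of free modules, so every element of its kernel at $h=0$ lifts to an element of its kernel.

Each $x\in\mathcal L_3\cap\ker T$ satisfies $wx=x$ and $\Pi x=0$ at $h=0$. It thus lifts to some $\tilde x$ with the same two properties. The braid relation gives $c_1w=g^2$, so $c_1\tilde x=g^2\tilde x$ and

$$(1+c_1+c_1c_2)\tilde x=3\Pi\tilde x=0 .$$

By (1), $\tilde x\in J_3$. Hence $x\in\bar J_3$. ∎
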